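# Graph decomposition with a guarantee beyond Goemans–Williamson

Claude

*Autonomous unpublished manuscript*

**Abstract.** Graph decomposition replaces a MaxCut instance on $n$ vertices by one that fits on $M$ qubits. The Quantum Enhanced Graph Decomposition (QEGD) heuristic of Brunet, Prepchuk and Herrman does this by merging vertices, and has no proven approximation ratio. We give a polynomial-time decomposition with a guarantee for every graph with nonnegative weights and every $M\le n$. It makes at most one call to an $M$-vertex solver. If the solver's ratio is any constant above the Goemans–Williamson constant $\alpha\approx0.878$, the ratio on the original graph is $\alpha+\Omega((M/n)^{3/4})$. Combining the best known bounded-degree and vertex-sampling results gives a gain of order at most $M/n$. The improvement comes from a new structural fact: if semidefinite rounding cannot beat $\alpha$ by $\gamma$, then a two-step random walk spreads over $\Omega(\gamma^{-4/3})$ vertices. As a corollary, MaxCut has a classical polynomial-time approximation with ratio $\alpha+\Omega((\log n/n)^{3/4})$.

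## I. Introduction

In its standard form, the Quantum Approximate Optimization Algorithm (QAOA) [1] needs one qubit per vertex of a MaxCut instance, so large instances must first be made smaller. QAOA$^2$ solves pieces of the graph separately and guarantees ratio $1/2$ [2]. The algorithm of Ponce et al. (GDOA) removes the part of a graph behind a vertex separator and reweights the separator. This is exact for separators of at most three vertices [3].

Brunet, Prepchuk and Herrman proposed QEGD, which shrinks larger separators by merging vertices with high QAOA correlation [4]. It outperforms GDOA in their experiments on 5- and 6-regular graphs, but no bound on its error is proved. On random 6-regular graphs with $M=n/10$, its best reported average ratio falls from $0.9415$ at $n=100$ to $0.8574$ at $n=800$.

The natural benchmark is the ratio $\alpha\approx0.878$ that Goemans and Williamson obtain on every graph without qubits [5]. It is optimal under the Unique Games Conjecture [6], and a recent preprint announces that improving it is NP-hard [7]. Local corrections do better on graphs of maximum degree $d$ [8, 9] and on low-dimensional semidefinite solutions [10]. Buhai et al. reach $\alpha+\Omega(1/(d\log d))$ and show that this gain is optimal up to logarithmic factors under the same conjecture [11].

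In the opposite regime, sampling $O(n/d)$ vertices of an unweighted graph of average degree $d$ nearly preserves its maximum cut value [12, 13]. One can split instances by degree, as Cohen-Addad et al. do for MaxCut with predictions [14]. For a gain $\gamma$ over $\alpha$, classical rounding then handles degrees up to about $1/\gamma$, and sampling needs about $\gamma n$ qubits for the rest.

Here we introduce Two-Step Graph Decomposition (TSGD), which achieves the gain $\gamma$ with $O(\gamma^{4/3}n)$ qubits on all weighted graphs. It splits instances according to their two-step random walk. To our knowledge, no earlier decomposition is proved to exceed $\alpha$ on all graphs for every fixed $M/n$. The results are theoretical, and we report no experiments.

Section II fixes notation and recalls the roundings we use. Section III describes TSGD, Sec. IV proves its guarantee, and Sec. V discusses limitations.

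## II. Background

### A. QAOA and graph decomposition

As in GDOA, a *reduced instance* consists of real edge weights $J_{kl}$ and a constant $J_0$. Its objective is

$$\hat C(\hat x)=J_0+\sum_{k<l}J_{kl}\,\frac{1-\hat x_k\hat x_l}{2},\qquad \hat x\in\{\pm1\}^M. \tag{1}$$

Replacing $\hat x_k$ by the Pauli operator $Z_k$ gives a QAOA cost Hamiltonian on $M$ qubits. A solver, quantum or classical, has *ratio* $\beta\le 1$ if its output satisfies $\mathbb E\,\hat C(\hat x)\ge\beta\max\hat C$ on the reduced instances it is given.

### B. MaxCut

Let $G=(V,E)$ have $n$ vertices, weights $w_{uj}\ge0$, and no loops or isolated vertices. The random walk on $G$ has transition matrix $P(u,j)=w_{uj}/\sum_iw_{ui}$ and stationary distribution $\mu(u)\propto\sum_iw_{ui}$. The operator $P$ is self-adjoint with norm 1 for the inner product $\langle f,g\rangle_\mu=\sum_u\mu(u)f(u)g(u)$.

The fraction of weight cut by $x\in\{\pm1\}^V$ is

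$$C(x)=\tfrac12\bigl(1-\langle x,Px\rangle_\mu\bigr),$$

and its maximum satisfies $1/2\le C_{\max}\le1$. The function $C$ is affine in each coordinate. Hence any $x\in[-1,1]^V$ can be rounded to a cut, one coordinate at a time, without decreasing $C$. As usual, we ignore the exponentially small errors of polynomial-time convex optimization and linear algebra.

### C. Semidefinite rounding

For unit vectors $v_u$, put $r_{uj}=-\langle v_u,v_j\rangle$. We maximize $\sum_{u,j}\mu(u)P(u,j)(1+r_{uj})/2$ subject to the triangle inequalities

$$1+\langle v_u,v_i\rangle+\langle v_u,v_j\rangle+\langle v_i,v_j\rangle\ge0. \tag{2}$$

Cuts satisfy (2), so the optimum $\mathrm{SDP}$ is at least $C_{\max}$. Fix an optimal solution.

A random hyperplane cuts an edge with probability $\psi(r_{uj})$, where $\psi(r)=\arccos(-r)/\pi$. One has $\psi(r)\ge\alpha(1+r)/2$, with equality only at $r=-1$ and at one point $r_*\in(0.6891,0.6892)$ [5].

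We next specify which edges count as close to $r_*$. Fix

$$b=0.1841,\qquad b'=0.1842,\qquad t=0.2463,\qquad t'=0.2464.$$

With $\sigma=\sqrt{1-r^2}$, $\sigma'=\sqrt{1-r'^2}$ and $s=rr'+\sigma\sigma'\rho$, define

$$K(r,r',\rho)=\frac{r'-rs}{\sigma\sqrt{1-s^2}},\qquad\text{so that}\qquad K(r,r,\rho)=\sqrt{\frac{r^2(1-\rho)}{1+\rho+r^2(1-\rho)}}\quad(0<r<1).$$

The fraction under the root increases with $r$ and decreases with $\rho$. At $r=0.6891$ and $\rho=b'$ it equals $0.24649\ldots>t'$. Also $(1-r_*)/(1+r_*)<0.3109/1.6891<b$. By continuity and compactness, there is an absolute constant $\kappa>0$ such that

$$r\le0.7,\qquad \frac{1-r}{1+r}\le b,\qquad |s|<1,\qquad K(r,r',\rho)\ge\sqrt{t'} \tag{3}$$

whenever $r,r'\in[r_*-\kappa,r_*+\kappa]$ and $\rho\in[-b,b']$.

Call an edge *tight* if $|r_{uj}-r_*|\le\kappa$, and let $N(u)$ be the set of tight neighbors of $u$. Let $\omega$ be the fraction of weight on non-tight edges, and let $\omega'$ be their contribution to $\mathrm{SDP}$.

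For $j\in N(u)$, put $\sigma_{uj}=(1-r_{uj}^2)^{1/2}$. Define a unit vector $e_{uj}\perp v_u$, and the correlation of two neighbors, by

$$-v_j=r_{uj}v_u+\sigma_{uj}e_{uj},\qquad \rho_u(i,j)=\langle e_{ui},e_{uj}\rangle .$$

Inequality (2) reads $(1-r_{ui})(1-r_{uj})+\sigma_{ui}\sigma_{uj}\rho_u(i,j)\ge0$. With (3), this gives $\rho_u(i,j)\ge-b$.

Let $\nu$ be the measure on $[-b,1]$ that puts mass $\mu(u)P(u,i)P(u,j)$ at $\rho_u(i,j)$, for every $u$ and all $i,j\in N(u)$. Its total mass is at most 1, and its moments are

$$m_k=\int\rho^k\,d\nu=\sum_u\mu(u)\Bigl\|\sum_{j\in N(u)}P(u,j)\,e_{uj}^{\otimes k}\Bigr\|^2\ge0 .$$

**Lemma 1.** There is an absolute constant $c_0\in(0,1]$ with the following property. For each integer $L\ge2$, there are three polynomial-time randomized roundings whose expected values are at least

- (a) $\alpha\,\mathrm{SDP}+c_0\omega'$,
- (b) $\alpha\,\mathrm{SDP}+c_0\omega^2$,
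- (c) $\alpha\,\mathrm{SDP}-\omega'+c_0L^{-2}\max\{m_k:k\text{ odd},\ k\le L\}$.

These roundings are known. Part (a) is hyperplane rounding [5]. Part (b) is outward rotation [15], and Ahn et al. use a perturbation for the same purpose [16]. Part (c) and its analysis are due to Buhai et al. [11]. Appendix A proves the lemma in the form we need.

## III. The Two-Step Graph Decomposition Algorithm

TSGD takes a graph $G$, a target size $1\le M\le n$ and an accuracy $\varepsilon\in(0,1)$. It sets

$$\xi=\varepsilon/3,\qquad \Theta=\frac{\xi^{10}M}{6n},$$

and computes the *two-step excess*

$$\Delta(\Theta)=\sum_{u,z}\mu(u)\max\{P^2(u,z)-\Theta,\,0\}.$$

A small excess means that the two-step walk from a typical vertex spreads over at least about $1/\Theta$ vertices. In that case TSGD builds a reduced instance. Otherwise it rounds the semidefinite program.

### A. The reduced instance

All operators here act on $L^2(\mu)$.

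- Let $H(u,z)=\min\{P^2(u,z),\Theta\}$. Obtain $H_1$ from the singular value decomposition of $H$ by keeping the singular values above $\xi^2$.
- Let $S$ invert $P$ on the eigenspaces whose eigenvalues exceed $\xi$ in absolute value, and vanish on the others.
- Let $B=(SH_1+H_1^*S)/2$, and let $R$ be its rank.

Let $\Lambda$ be the diagonal matrix of nonzero eigenvalues of $B$. Let $a(u)\in\mathbb R^R$ list the values at $u$ of corresponding orthonormal eigenfunctions. Draw $u_1,\dots,u_M$ independently from $\mu$, and set

$$y(x)=\sum_u\mu(u)\,x_u\,a(u),\qquad \hat y(\hat x)=\frac1M\sum_{k=1}^M\hat x_k\,a(u_k),\qquad \hat C(\hat x)=\frac{1-\hat y(\hat x)^{\mathsf T}\Lambda\,\hat y(\hat x)}2 .$$

This has the form (1), with $J_{kl}=2a(u_k)^{\mathsf T}\Lambda a(u_l)/M^2$.

To *lift* a solution $\hat x$, find $x\in[-1,1]^V$ minimizing $|y(x)-\hat y(\hat x)|$, which is a convex problem. Then round $x$ as in Sec. II B.

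**Algorithm 1 (TSGD).** Input: $G$, $M$, $\varepsilon$.

1. Compute $\Delta(\Theta)$.
2. If $\Delta(\Theta)\le\xi^4$, build $\hat C$, call the solver once, and return the lift of its answer.
3. Otherwise, let $\gamma=c(\xi^4)\,\Theta^{3/4}$, with $c(\cdot)$ from Proposition 5. Run the three roundings of Lemma 1 with $L=\lceil\ln(1/\gamma)\rceil$, and return the best cut.

Apart from the solver call, every step takes polynomial time.

## IV. Results

**Theorem 2.** For every $\varepsilon\in(0,1)$ there is $c_\varepsilon>0$ such that the following holds for every graph with nonnegative weights and every $1\le M\le n$. With a solver of ratio $\beta$, TSGD returns a cut $x$ satisfying

$$\frac{\mathbb E\,C(x)}{C_{\max}}\ \ge\ \min\Bigl\{\beta-5\varepsilon,\ \ \alpha+c_\varepsilon\,(M/n)^{3/4}\Bigr\}.$$

In particular, for any fixed $\beta>\alpha$, the choice $\varepsilon=(\beta-\alpha)/10$ gives ratio $\alpha+\Omega((M/n)^{3/4})$.

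We analyze step 2 in Sec. IV A and step 3 in Secs. IV B and IV C.

### A. Accuracy of the reduced instance

The argument first approximates $P$ by a low-rank operator, in the spirit of threshold-rank algorithms [17, 18]. It then approximates a zonotope by sampling, as in [19]. Bender and Krauthgamer use a similar comparison of support functions for induced subgraphs [13].

**Proposition 3.** Suppose $\Delta(\Theta)\le\xi^4$. With probability at least $1-\varepsilon$, we have $\max\hat C\ge C_{\max}-\varepsilon$, and the lift of every $\hat x$ has value at least $\hat C(\hat x)-\varepsilon$.

*Proof.* Since $0\le H\le P^2$ entrywise, $\|H\|\le1$. By reversibility, the Hilbert–Schmidt norm satisfies

$$\|H\|_{\rm HS}^2=\sum_{u,z}\frac{\mu(u)}{\mu(z)}H(u,z)^2\le\Theta\sum_{u,z}P^2(z,u)=\Theta n .$$

So $H_1$ has rank at most $\Theta n/\xi^4$, and $R\le2\Theta n/\xi^4=\xi^6M/3$. Also $\|\Lambda\|\le\|S\|\le1/\xi$.

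For $x\in[-1,1]^V$, the function $(P^2-H)x$ is bounded by 1, and its $L^1(\mu)$ norm is at most $\Delta(\Theta)$. Its $L^2(\mu)$ norm is therefore at most $\xi^2$. In the identity

$$P-SH_1=(P-SP^2)+S(P^2-H)+S(H-H_1),$$

each term on the right maps $x$ to a function of norm at most $\xi$. Since $\langle x,SH_1x\rangle_\mu=\langle x,Bx\rangle_\mu=y(x)^{\mathsf T}\Lambda y(x)$, we get

$$\bigl|\langle x,Px\rangle_\mu-y(x)^{\mathsf T}\Lambda y(x)\bigr|\le3\xi .$$

Bessel's inequality gives $|y(x)|\le1$. Moving $y(x)$ by at most $\xi^2$ thus changes the quadratic form by at most $\xi^{-1}\xi^2(2+\xi^2)\le3\xi$. Hence

$$|y(x)-\hat y(\hat x)|\le\xi^2\quad\Longrightarrow\quad|C(x)-\hat C(\hat x)|\le3\xi=\varepsilon. \tag{4}$$

Let $D$ be the Hausdorff distance between the convex sets $y([-1,1]^V)$ and $\hat y([-1,1]^M)$. It equals the largest difference of their support functions:

$$D=\sup_{|h|\le1}\Bigl|\frac1M\sum_k|\langle a(u_k),h\rangle|-\sum_u\mu(u)\,|\langle a(u),h\rangle|\Bigr|.$$

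Symmetrization and the contraction principle [20, Lemma 6.3 and Theorem 4.12] each cost a factor 2. They give $\mathbb ED\le4\,\mathbb E\,|M^{-1}\sum_k\pm a(u_k)|$, where the signs are independent and uniform. As $\sum_u\mu(u)|a(u)|^2=R$, it follows that $\mathbb ED\le4\sqrt{R/M}$.

Put $D'=M^{-1}(\sum_k|a(u_k)|^2)^{1/2}$, so that $\mathbb ED'\le\sqrt{R/M}$. Rounding a point of $[-1,1]^M$ to independent signs with the same means moves $\hat y$ by at most $D'$ in root mean square. So every point of $\hat y([-1,1]^M)$ is within $D'$ of $\hat y(\{\pm1\}^M)$.

By Markov's inequality, $D+D'\le\xi^2$ except with probability at most $5\xi/\sqrt3<\varepsilon$. On this event, an optimal cut $x$ has a partner $\hat x\in\{\pm1\}^M$ satisfying the hypothesis of (4). Conversely, for each $\hat x$, the fractional point found in lifting satisfies it too. Both claims follow. ∎

### B. Correlations between neighbors

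When rounding gains little, the odd moments of $\nu$ are small, so $\nu$ is nearly symmetric. It has no mass below $-b$, so it can have little mass above $b$. Chebyshev polynomials make this quantitative. Put

$$\chi=\frac{\ln2.225}{\ln11}.$$

Since $2.225^3=11.015\ldots>11$, we have $\chi>1/3$.

**Lemma 4.** Let $L\ge3$ be an integer and let $e^{-L}\le\Gamma\le1/11$. Suppose $m_k\le\Gamma$ for all odd $k\le L$. Then:

1. $\sum_u\mu(u)\sum_{j\in N(u)}P(u,j)^2\le2\Gamma$.
2. $\nu([t,1])\le20\,\Gamma^{\chi}$.
3. $\nu([b',1])$ is bounded by a function of $\Gamma$ alone that tends to 0 as $\Gamma\to0$.

*Proof.* Part 1 is the diagonal estimate of [9, 11]. Take the largest odd $k\le L$. Terms with $i=j$ have $\rho=1$, and all others have $\rho^k\ge-b^k$. The sum is therefore at most $m_k+b^k$, and $b^k\le5^{-(L-1)}\le e^{-L}\le\Gamma$.

For the other parts, let $k$ be the largest odd integer with $11^k\le1/\Gamma$. Then $k\le L$. The Chebyshev polynomial $T_k$ is odd, and its nonzero coefficients alternate in sign. The absolute values of the coefficients of $\rho\mapsto T_k(\rho/b)$ therefore sum to

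$$|T_k(\mathrm i/b)|\le\bigl(b^{-1}+\sqrt{b^{-2}+1}\bigr)^k\le11^k .$$

Hence $\int T_k(\rho/b)\,d\nu\le11^k\Gamma\le1$. On the other hand, $T_k(\rho/b)$ is at least $-1$ on $[-b,1]$ and is increasing on $[b,1]$. Thus

$$\nu([\tau,1])\le\frac{2}{T_k(\tau/b)}\qquad(b<\tau\le1). \tag{5}$$

As $\Gamma\to0$, we have $k\to\infty$ and $T_k(b'/b)\to\infty$. This proves part 3.

For part 2, note that $t/b>1.3378>\cosh(\ln2.225)$, so $T_k(t/b)\ge2.225^k/2$. The choice of $k$ gives $11^{k+2}>1/\Gamma$, and hence $2.225^{k}>\Gamma^{-\chi}/5$. Now apply (5). ∎

### C. Spreading of the two-step walk

Part 1 of Lemma 4 says that one step of the walk spreads over about $1/\Gamma$ vertices. We show that the second step spreads further. Seen from $u$, the common neighbors of $u$ and $z$ all lean toward $v_z$, which makes them strongly correlated with each other. By part 2, they can then carry only a small share of the weight at $u$.

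**Proposition 5.** For each $\eta\in(0,1)$ there is $c(\eta)>0$ with the following property. Let $0<\Theta\le1$, $\gamma=c(\eta)\Theta^{3/4}$ and $L=\lceil\ln(1/\gamma)\rceil$. If $\Delta(\Theta)>\eta$, then one of the roundings in Lemma 1 has expected value at least $\alpha\,\mathrm{SDP}+\gamma$.

*Proof.* Suppose none does. We show that $\Delta(\Theta)\le\eta$. Lemma 1 gives $\omega'\le\gamma/c_0$, $\omega\le\sqrt{\gamma/c_0}$, and

$$m_k\le\Gamma:=2L^2\gamma/c_0^2\qquad(k\text{ odd},\ k\le L).$$

Here $\Gamma\ge e^{-L}$. Since $\gamma\le c(\eta)$, we can choose $c(\eta)$ so small that Lemma 4 applies and

$$2\omega+\nu([b',1])\le\eta/2. \tag{6}$$

Draw a walk $(u,j,z)$ with probability $\mu(u)P(u,j)P(j,z)$. Call it *regular* if

- (i) the edges $uj$ and $jz$ are tight;
- (ii) $\rho_j(u,z)\le b'$;
- (iii) $P(j,z)\le8\Gamma/\eta$;
- (iv) $\sum_{i\in N(u):\,\rho_u(i,j)\ge t}P(u,i)\le80\,\Gamma^\chi/\eta$.

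Condition (i) fails with probability at most $2\omega$. By reversibility, $j$ has law $\mu$, and given $j$ the vertices $u,z$ are independent draws from $P(j,\cdot)$. So the probability that (i) holds and (ii) fails is at most $\nu([b',1])$. By Markov's inequality and part 1 of Lemma 4, the probability that (i) holds and (iii) fails is at most $\eta/4$. Part 2 gives the same bound for (iv). With (6), the walk is irregular with probability at most $\eta$.

Now fix $u$ and $z$, and let $I$ be the set of $j$ for which $(u,j,z)$ is regular. Suppose $I$ is nonempty, and put $s=\langle v_u,v_z\rangle$. For each $j\in I$, expanding $v_u$ and $v_z$ around $v_j$ gives

$$s=r_{uj}r_{jz}+\sigma_{uj}\sigma_{jz}\,\rho_j(u,z),\qquad \rho_j(u,z)\in[-b,b'].$$

The unit vector $h=(v_z-sv_u)/\sqrt{1-s^2}$ does not depend on $j$. By (3),

$$\langle e_{uj},h\rangle=\frac{r_{jz}-r_{uj}\,s}{\sigma_{uj}\sqrt{1-s^2}}=K\bigl(r_{uj},r_{jz},\rho_j(u,z)\bigr)\ge\sqrt{t'} .$$

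Let $p=\sum_{j\in I}P(u,j)$. Projecting onto $h$ gives the first inequality below, and (iv) gives the second:

$$t'p^2\le\Bigl\|\sum_{j\in I}P(u,j)\,e_{uj}\Bigr\|^2=\sum_{i,j\in I}P(u,i)P(u,j)\,\rho_u(i,j)\le tp^2+\frac{80\,\Gamma^\chi}{\eta}\,p .$$

Since $t'-t=10^{-4}$, we obtain $p\le8\cdot10^5\,\Gamma^\chi/\eta$. By (iii),

$$\sum_{j\in I}P(u,j)P(j,z)\le\frac{6.4\cdot10^6\,\Gamma^{1+\chi}}{\eta^2}. \tag{7}$$

Because $1+\chi>4/3$ and $\Gamma=O(\gamma\ln^2(1/\gamma))$, we have $\Gamma^{1+\chi}=O(\gamma^{4/3})=O(c(\eta)^{4/3}\Theta)$, with absolute implied constants. For small enough $c(\eta)$, the right side of (7) is at most $\Theta$.

Thus, for every pair $(u,z)$, regular walks contribute at most $\Theta$ to $P^2(u,z)$. It follows that $\Delta(\Theta)$ is at most the probability of an irregular walk, which is at most $\eta$. ∎

*Proof of Theorem 2.* In step 3, Proposition 5 with $\eta=\xi^4$ gives expected value at least $\alpha\,\mathrm{SDP}+\gamma\ge(\alpha+\gamma)C_{\max}$. Here $\gamma=c_\varepsilon(M/n)^{3/4}$, with $c_\varepsilon=c(\xi^4)(\xi^{10}/6)^{3/4}$.

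In step 2, on the event of Proposition 3, the lifted cut has expected value at least $\beta(C_{\max}-\varepsilon)-\varepsilon$. Outside that event its value is nonnegative. As $C_{\max}\ge1/2$, the overall expectation is at least $(1-\varepsilon)\beta C_{\max}-2\varepsilon\ge(\beta-5\varepsilon)C_{\max}$. ∎

### D. Comparison with other algorithms

Exhaustive search is a solver with $\beta=1$, so Theorem 2 has a purely classical consequence.

**Corollary 6.** For every $1\le M\le n$, weighted MaxCut has a randomized approximation with expected ratio $\alpha+\Omega((M/n)^{3/4})$ that runs in time $2^M$ times a polynomial in the input size. Taking $M=\lceil\log_2n\rceil$ gives ratio $\alpha+\Omega((\log n/n)^{3/4})$ in polynomial time.

For general graphs, the best earlier polynomial-time gain that we know of is $1/n$ up to logarithmic factors, for example from [11] with $d=n-1$. Table I collects the guarantees.

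| Method | Solver calls on $M$ vertices | Worst-case ratio |
|---|---|---|
| GDOA [3], QEGD [4] | one | none proved for general graphs |
| QAOA$^2$ [2] | many | $1/2$ |
| Goemans–Williamson [5] | none | $\alpha$ |
| Buhai et al. [11] | none | $\alpha+\Omega(1/(d\log d))$ for maximum degree $d$ |
| TSGD, solver ratio $\beta>\alpha$ | at most one | $\alpha+\Omega((M/n)^{3/4})$ for all degrees |

*Table I. Proven approximation ratios.*

At the budget $M=n/10$ used in [4], TSGD exceeds $\alpha$ by a constant on all graphs. Under the Unique Games Conjecture, no classical polynomial-time algorithm can do this unless $\mathrm{NP}\subseteq\mathrm{BPP}$ [6]. The solver call therefore cannot be removed.

## V. Conclusion

One call to a solver on $M$ vertices suffices to approximate MaxCut within $\alpha+\Omega((M/n)^{3/4})$. This gives a worst-case guarantee for the task that QEGD addresses heuristically. It also lowers the number of qubits needed for a gain $\gamma$ from about $\gamma n$ to $O(\gamma^{4/3}n)$.

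There are three limitations. First, the constant $c_\varepsilon$ is very small, so the theorem does not predict better cuts than the averages in [4] that already lie well above $\alpha$. One can run both methods and keep the better cut. Second, the reduced instance may be dense and have negative weights, so we bound qubits but not circuit depth. Third, we do not prove that QAOA attains a ratio above $\alpha$ on these instances.

We do not know whether the exponent $3/4$ is optimal. Our proof uses only walks of length two and only triangle inequalities. It remains open whether longer walks or stronger relaxations give a gain of $(M/n)^{o(1)}$.

## Appendix A: Proof of Lemma 1

Let $g$ be a standard Gaussian vector. Put $g_u=\langle g,v_u\rangle$ and $x^0_u=\operatorname{sgn}g_u$. Write $\varphi$ and $\Phi$ for the standard normal density and distribution function.

**(a)** For $r\le0$, concavity gives $\psi(r)\ge(1+r)/2$. For $r\ge0$ with $|r-r_*|\ge\kappa$, compactness gives $\psi(r)-\alpha(1+r)/2\ge c_1$ for an absolute constant $c_1>0$. Summing over edges proves (a) for the cut $x^0$.

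**(b)** Round by $\operatorname{sgn}(\sqrt{1-\delta}\,g_u+\sqrt\delta\,g'_u)$, where the $g'_u$ are independent standard normals. An edge is cut with probability $\psi((1-\delta)r)$. For $\delta$ below an absolute constant, the difference $\psi((1-\delta)r)-\alpha(1+r)/2$ is at least

- $(1-\alpha)\,\psi(\delta-1)\ge(1-\alpha)\sqrt{2\delta}/\pi$ if $r\le0$;
- $c_1/2$ on non-tight edges with $r\ge0$, by uniform continuity;
- $-\delta$ on tight edges, since $\psi'\le1$ on $[0,0.7]$.

The expected value is therefore at least $\alpha\,\mathrm{SDP}+c_2\sqrt\delta\,\omega-\delta$ for an absolute constant $c_2>0$. Taking $\sqrt\delta$ to be a small constant multiple of $\omega$ proves (b).

**(c)** We follow [11]. Let $\theta=1-1/L$ and $\zeta_{uj}=\langle g,e_{uj}\rangle$, and define

$$F_u=\sum_{j\in N(u)}P(u,j)\operatorname{sgn}\zeta_{uj},\qquad f_u=\sum_{j\in N(u)}P(u,j)\Bigl[2\Phi\Bigl(\frac{\theta\,\zeta_{uj}}{\sqrt{1-\theta^2}}\Bigr)-1\Bigr].$$

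The variables $\zeta_{uj}$, $j\in N(u)$, are jointly independent of $g_u$. Both $F_u$ and $f_u$ are bounded by 1, and $f_u$ is $\sqrt L$-Lipschitz in $g$.

The function $f_u$ is the Gaussian smoothing of $F_u$, which multiplies the Hermite component of degree $k$ by $\theta^k$. Put $q_u=\mathbb E f_uF_u$. Since $k\theta^k\le L$,

$$\mathbb Ef_u^2\le q_u,\qquad\mathbb E|\nabla f_u|^2\le Lq_u. \tag{A1}$$

Sheppard's formula gives $Q:=\sum_u\mu(u)q_u=\frac2\pi\int\arcsin(\theta\rho)\,d\nu$. For odd $k$, the $k$th Taylor coefficient of $\arcsin$ is at least $k^{-3/2}/2$. All $m_k$ are nonnegative, and $\theta^L\ge1/4$. Hence

$$Q\ge\frac{m_k}{4\pi L^{3/2}}\qquad(k\text{ odd},\ k\le L). \tag{A2}$$

Set $\lambda=1/(1250\sqrt L)$, $\tau_u=\lambda f_u$ and $x_u=\operatorname{sgn}(g_u+\tau_u)$. Let $A_u$ be the event that $g_u$ lies between $0$ and $-\tau_u$. Then $x_u-x_u^0=2\operatorname{sgn}(\tau_u)\mathbf 1_{A_u}$ almost surely. Let $D_{uj}=A_u\cap\{|\zeta_{uj}|\le3|\tau_u|\}$.

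On a tight edge, $-g_j=r_{uj}g_u+\sigma_{uj}\zeta_{uj}$, with $r_{uj}\le0.7\le\sigma_{uj}$. This has two consequences:

- On $A_u\setminus D_{uj}$, we have $-x_j^0=\operatorname{sgn}\zeta_{uj}$.
- On $A_u\cap A_j$, if $|\tau_j|\le|\tau_u|$ then $\sigma_{uj}|\zeta_{uj}|\le1.7|\tau_u|$. Hence $A_u\cap A_j\subseteq D_{uj}\cup D_{ju}$.

Expand $x_ux_j-x_u^0x_j^0$ in the two differences $x_u-x_u^0$ and $x_j-x_j^0$. The indicator that the edge is cut increases by at least $Y_{uj}+Y_{ju}$, where

$$Y_{uj}=\operatorname{sgn}(\tau_u)\operatorname{sgn}(\zeta_{uj})\mathbf 1_{A_u}-4\cdot\mathbf 1_{D_{uj}}.$$

For the first term, integrate over $g_u$ and sum over $j\in N(u)$ with weights $P(u,j)$. Using $|\Phi(\tau)-\tfrac12-\varphi(0)\tau|\le\varphi(0)|\tau|^3/6$ and (A1), we get

$$\mathbb E\bigl[F_u\,(\Phi(\tau_u)-\tfrac12)\bigr]\ge\varphi(0)(\lambda-\lambda^3/6)\,q_u\ge\lambda q_u/3 .$$

For the second term, let $\tau^0$ be the value of $\tau_u$ at $g-\zeta_{uj}e_{uj}$. The variables $\tau^0$, $\zeta_{uj}$ and $g_u$ are independent. The Lipschitz bound gives $|\tau_u-\tau^0|\le|\zeta_{uj}|/6$. On $D_{uj}$ this forces $|\tau_u|\le2|\tau^0|$ and $|\zeta_{uj}|\le6|\tau^0|$. Integrating over $g_u$ and then over $\zeta_{uj}$ gives

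$$\Pr[D_{uj}]\le24\,\varphi(0)^2\,\mathbb E(\tau^0)^2\le4\,\mathbb E(\tau^0)^2 .$$

Every Lipschitz function $h$ on $\mathbb R$ satisfies

$$h(0)^2=\int_0^1\bigl(h^2-2(1-s)hh'\bigr)ds\le\frac1{\varphi(1)}\int_{\mathbb R}\bigl(h^2+2|hh'|\bigr)\varphi\,ds .$$

Apply this to $\tau_u$ along the direction $e_{uj}$, and average over the other directions. Cauchy–Schwarz and (A1) give $\mathbb E(\tau^0)^2\le13\lambda^2\sqrt L\,q_u$. Therefore

$$\sum_{j\in N(u)}P(u,j)\,\mathbb EY_{uj}\ge\frac{\lambda q_u}3-208\,\lambda^2\sqrt L\,q_u\ge\frac{\lambda q_u}6 .$$

Under $x^0$, the tight edges contribute at least $\alpha(\mathrm{SDP}-\omega')$ in expectation. Passing to $x$ adds at least $\lambda Q/3$, and non-tight edges contribute a nonnegative amount. Together with (A2), this proves (c). ∎
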